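\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Many positive solutions for a Minkowski-curvature equation]{Arbitrarily many positive solutions for a Minkowski-curvature equation with indefinite weight in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

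\begin{abstract}
We study the Neumann and periodic problems for a class of equations modelled on
\[
\operatorname{div}\Biggl(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Biggr)+\lambda a(x)\bigl(e^{u^p}-1\bigr)=0,\qquad p>1,
\]
on convex domains and flat tori of dimension $N$, without symmetry assumptions. For every $\lambda>0$ and every bounded $a\not\equiv0$, a positive solution exists if and only if $a$ changes sign and has negative mean. Our main result is that, for $N\geq3$, the number of positive solutions tends to infinity as $\lambda\to0^+$, provided that $a$ also has a nondegenerate saddle or minimum at which it is positive, or a positive hump with nontrivial homology. More precisely, for every $k$ there is a solution whose rescaled energy tends to $k$ times that of a Born--Infeld point charge. The proof combines energy estimates with a linking argument and the degree modulo two.
\end{abstract}

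\maketitle

\section{Introduction}

This paper deals with the existence and the number of positive solutions of
\begin{equation}\label{eq-main}
\cM u+\lambda a(x)g(u)=0\quad\text{in }\Omega,\qquad \cM u=\operatorname{div}\Biggl(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Biggr),
\end{equation}
where $\lambda>0$ and $a\in L^\infty(\Omega)$ changes sign. Throughout, $\Omega$ is either an $N$-dimensional flat torus (the periodic problem) or a bounded smooth convex domain of $\R^N$. In the second case, the Neumann condition $\partial_\nu u=0$ is part of \eqref{eq-main}.

The operator $\cM$ gives the mean curvature of a spacelike graph in Lorentz--Minkowski space \cite{BaSi} and governs Born--Infeld electrostatics \cite{BoIn}. For an indefinite weight and $g(u)=u^p$, Boscaggin and Feltrin \cite{BF1,BF2} found two positive solutions for large $\lambda$ in the one-dimensional and radial settings, while for small $\lambda$ there are none. Boscaggin, Feltrin and Zanolin \cite{BFZ} then discovered that a super-exponential nonlinearity, such as
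\begin{equation}\label{eq-model}
g(u)=e^{u^p}-1,\qquad p>1,
\end{equation}
restores solvability for every $\lambda>0$. Their theorem concerns $N=1$ and weights with negative mean and finitely many changes of sign.

Two questions arise from that result. The first is whether it survives in higher dimensions. For the Laplacian, the classical theory of indefinite problems \cite{BCN} needs a growth restriction which, for $N\geq3$, excludes \eqref{eq-model}. For $\cM$, Xiao \cite{X3} has recently treated radial solutions in a ball. Without symmetry, Ziegele \cite{Zi} has obtained two positive solutions on convex domains, for nonlinearities of power growth and large $\lambda$.

The second question is how many solutions there are. For $N=1$ and two-step weights, numerical experiments suggested uniqueness \cite{BFZ2}, but Xiao \cite{X1,X2} constructed weights for which \eqref{eq-model} gives three solutions. He also found infinitely many solutions for a different, exponential nonlinearity with oscillating $g'/g$ \cite{X2}.

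We answer the first question affirmatively. As for the second, we show that from dimension three on a fixed weight, even one with a single hump, can produce arbitrarily many solutions. For the model nonlinearity, our results read as follows.

\begin{theorem}\label{th-intro}
Let $g$ be given by \eqref{eq-model} and let $a\in L^\infty(\Omega)$, $a\not\equiv0$.
\begin{enumerate}
\item For every $N\geq1$ and $\lambda>0$, problem \eqref{eq-main} has a positive solution if and only if $a$ changes sign and $\int_\Omega a<0$.
\item Let $N\geq3$ and $\int_\Omega a<0$. Suppose that $a$ is of class $C^2$ and has a nondegenerate critical point $x_0\in\Omega$, with $a(x_0)>0$, which is not a local maximum. Then the number of positive solutions tends to infinity as $\lambda\to0^+$.
\end{enumerate}
\end{theorem}

The critical point in (2) can be replaced by a topological condition on one hump of $a$. This covers, for instance, step weights which are positive on a spherical shell or on a solid torus.

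The mechanism is the following. For small $\lambda$, solutions of low energy are large and nearly constant. They must also satisfy $\int_\Omega ag(u)=0$, which constants do not. When $N\geq3$, the cheapest way to restore this balance is a narrow peak inside $\{a>0\}$. For the Laplacian, the cost of such a peak vanishes as it shrinks. The constraint $|\nabla u|\leq1$ stops the collapse, and what remains is the potential of a Born--Infeld point charge. Each peak therefore carries a fixed quantum of energy, with a correction proportional to $-\log a$ at its location. We use these two terms to construct a linking among configurations of $k$ peaks, for every $k$.

Producing solutions from the topology of configurations of concentration points is an idea of Bahri and Coron \cite{BaCo}. The semilinear results closest to ours are those on multi-peak solutions in domains with nontrivial topology \cite{DHP,DKM}, and on clusters at maxima and saddles of a Schr\"odinger potential \cite{DR,KW}. These rely on finite-dimensional reductions. Here the limit profile has a light-cone singularity, where the equation degenerates. We avoid linearization and use only energy estimates and degree theory.

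Section~\ref{sec-2} contains the general statements. Existence is proved in Section~\ref{sec-3}. Section~\ref{sec-4} is devoted to multiplicity and to the profile of least energy solutions.

\section{Statement of the main results}\label{sec-2}

For $|\xi|\leq1$ and for a $1$-Lipschitz function $u$, set
\[
\Phi(\xi)=1-\sqrt{1-|\xi|^2},\qquad \Psi(u)=\int\Phi(\nabla u),
\]
where the integral extends over the domain of $u$. We have $\frac12|\xi|^2\leq\Phi(\xi)\leq|\xi|^2$, and $\Phi(\xi)-\frac12|\xi|^2$ is convex. A \emph{solution} of \eqref{eq-main} is a function $u\in C^1(\overline\Omega)$ with $\|\nabla u\|_\infty<1$ such that
\[
\int_\Omega\Phi'(\nabla u)\cdot\nabla w=\lambda\int_\Omega ag(u)w\qquad\text{for all }w\in W^{1,2}(\Omega).
\]
It is \emph{positive} if $u>0$ on $\overline\Omega$. Its \emph{energy} is
\[
J_\lambda(u)=\Psi(u)-\lambda\int_\Omega aG(u),\qquad G(u)=\int_0^ug(s)\,ds.
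\]
Our basic assumptions are:
\begin{itemize}
\item[$(a_\#)$] \emph{$a\in L^\infty(\Omega)$ is positive on a set of positive measure, and $\int_\Omega a<0$;}
\item[$(g_0)$] \emph{$g\in C^1([0,+\infty))$, $g(0)=g'(0)=0$, and $g(u)>0$ for $u>0$;}
\item[$(g_\infty)$] \emph{$\kappa(u):=g'(u)/g(u)\to+\infty$ as $u\to+\infty$.}
\end{itemize}

\begin{theorem}\label{th-ex}
Let $N\geq1$ and assume $(a_\#)$, $(g_0)$, $(g_\infty)$. Then \eqref{eq-main} has a positive solution for every $\lambda>0$.
\end{theorem}

For multiplicity we take $N\geq3$ and ask that $g$ grow regularly:
\begin{itemize}
\item[$(g_{\rm R})$] \emph{$\kappa$ is nondecreasing for large $u$, and $\kappa(u+s)/\kappa(u)\to1$ as $(u,s)\to(+\infty,0)$.}
\end{itemize}
We also require one of the following two conditions on the weight.
\begin{itemize}
\item[$(a_{\rm C})$] \emph{There is $x_0\in\Omega$ such that $a$ is of class $C^2$ near $x_0$, $a(x_0)>0$, and $x_0$ is a nondegenerate critical point of $a$ which is not a local maximum.}
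\item[$(a_{\rm T})$] \emph{There is a smooth open set $\Omega^+\Subset\Omega$, with $H_d(\Omega^+;\Z_2)\neq0$ for some $d\geq1$, such that $a$ has positive essential infimum on compact subsets of $\Omega^+$, and $a\leq0$ a.e.\ in $\mathcal N\setminus\Omega^+$ for some neighborhood $\mathcal N$ of $\overline{\Omega^+}$.}
\end{itemize}

The Born--Infeld point charge \cite{BoIn} of unit height, and its energy, are
\[
U(y)=\int_{|y|}^{\infty}\frac{q\,dr}{\sqrt{q^2+r^{2N-2}}},\qquad E=\int_{\R^N}\Phi(\nabla U),
\]
where $q>0$ is fixed by $U(0)=1$. Both integrals are finite because $N\geq3$. For small $\lambda$, define a height $R_\lambda$ and a length $\e_\lambda$ by
\begin{equation}\label{eq-scales}
\lambda G(R_\lambda)=1,\qquad \e_\lambda=\frac{N\log\kappa(R_\lambda)}{\kappa(R_\lambda)}.
\end{equation}
Then $R_\lambda\to+\infty$ and $\e_\lambda\to0$ as $\lambda\to0^+$. We can now state the main result.

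\begin{theorem}\label{th-main}
Let $N\geq3$. Assume $(a_\#)$, $(g_0)$, $(g_\infty)$, $(g_{\rm R})$, and either $(a_{\rm C})$ or $(a_{\rm T})$. Then, for every integer $k\geq1$, there is $\lambda_k>0$ such that \eqref{eq-main} has a positive solution $u_{k,\lambda}$ for each $\lambda\in(0,\lambda_k)$, with
\[
\lim_{\lambda\to0^+}\e_\lambda^{-N}J_\lambda(u_{k,\lambda})=kE.
\]
In particular, the number of positive solutions tends to infinity as $\lambda\to0^+$.
\end{theorem}

At the lowest level we also determine the shape of the solutions. Neither $(a_{\rm C})$ nor $(a_{\rm T})$ is needed for this. We write $\mean u$ for the mean value of $u$.

\begin{theorem}\label{th-ground}
Let $N\geq3$ and assume $(a_\#)$, $(g_0)$, $(g_\infty)$, $(g_{\rm R})$. Suppose that $a$ has positive essential infimum on some ball and, in the Neumann case, that $a\leq0$ near $\partial\Omega$. Then, for every $\lambda>0$, there is a positive solution of least energy. For any choice $u_\lambda$ of such solutions, $\e_\lambda^{-N}J_\lambda(u_\lambda)\to E$ as $\lambda\to0^+$, and there are points $x_\lambda\in\operatorname{supp}a^+$ such that
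\[
u_\lambda(x)=\mean{u_\lambda}+\e_\lambda U\Bigl(\frac{x-x_\lambda}{\e_\lambda}\Bigr)+o(\e_\lambda)\qquad\text{uniformly in }\overline\Omega.
\]
On the torus, $|x-x_\lambda|$ is the geodesic distance. In particular, $\|\nabla u_\lambda\|_\infty\to1$.
\end{theorem}

\begin{remark}[Conditions on $g$]
All our assumptions hold for $g(u)=u^2e^{e^u}$ and for \eqref{eq-model}. In the latter case
\[
\e_\lambda\sim\frac{N(p-1)}{p^2}\,\frac{\log|\log\lambda|}{|\log\lambda|^{1-1/p}}.
\]
If $g'>0$ on $(0,+\infty)$ and $a\not\equiv0$, the usual tests with $1$ and $1/g(u)$ show that $(a_\#)$ is necessary. Thus Theorem~\ref{th-intro} follows from Theorems~\ref{th-ex} and~\ref{th-main}. The one-dimensional and radial results in \cite{BFZ,X3} also allow nonsmooth $g$ and large finite exponential rates, which we do not consider.
\hfill$\lhd$
\end{remark}

\begin{remark}[Conditions on $a$]
Theorem~\ref{th-ex} requires nothing of the nodal set of $a$, and $(a_{\rm C})$ and $(a_{\rm T})$ are local conditions. For a Morse function $a$ on the torus having $0$ as a regular value, $(a_{\rm C})$ fails only if every component of $\{a>0\}$ is a topological ball containing a single critical point. We do not know whether the number of solutions stays bounded in that case, or when $N=2$. Also, for $k\geq2$ we identify the energy of $u_{k,\lambda}$, but we do not prove that it has exactly $k$ peaks.
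\hfill$\lhd$
\end{remark}

\section{Proof of the existence result}\label{sec-3}

Let $K$ be the convex set of $1$-Lipschitz functions on $\overline\Omega$, let $\ell=\operatorname{diam}\Omega$, and let $\varphi(s)=s/\sqrt{1-s^2}$. We extend $g$ and $G$ by zero to negative arguments and set
\[
f(x,u)=\lambda a(x)g(u)+u^-,\qquad u^-=\max\{-u,0\}.
\]

\subsection{An auxiliary problem}

On convex domains, the solvability of the following problem is due to Maniscalco; see the statement in \cite[Section~2]{Zi}. We also need the torus and a bound linear in the datum. We therefore include a proof, based on the two-point maximum principle as used by Andrews and Clutterbuck \cite{AC}.

\begin{lemma}\label{lem-aux}
Let $\rho\in L^\infty(\Omega)$ with $\mean\rho=0$. The problem $-\cM u=\rho$ has a unique solution $u=\mathcal K\rho$ with $\mean u=0$, and
\begin{equation}\label{eq-flux}
|\nabla u|\leq\varphi(|\nabla u|)\leq\ell\|\rho\|_\infty.
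\end{equation}
Up to constants, $u$ is the unique minimizer of $\Psi(w)-\int_\Omega\rho w$ on $K$. Moreover, $u\in W^{2,r}_{\rm loc}(\Omega)$ for all $r<\infty$, and $\mathcal K$ is continuous and compact with values in $C^1(\overline\Omega)$.
\end{lemma}

\begin{proof}
Fix $\Lambda>\|\rho\|_\infty$. Modify $\varphi$ to the right of $\varphi^{-1}(\Lambda\ell)$ so that it is smooth on $[0,+\infty)$, with derivative between two positive constants. The modified problem is uniformly elliptic and is solved by minimization. Its solution $u$ with zero mean is bounded in some $C^{1,\beta}(\overline\Omega)$ in terms of $\Lambda$ \cite{Li}, and it belongs to $W^{2,r}_{\rm loc}(\Omega)$. If $\rho$ is smooth, then $u\in C^2(\overline\Omega)$ by Schauder theory.

Suppose first that $\rho$ is smooth. Define $\omega$ by $\omega(0)=0$ and $\varphi(\omega'(s))=\Lambda(\ell-s)$. We claim that
\[
z(x,y)=u(x)-u(y)-2\omega(|x-y|/2)\leq0.
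\]
Otherwise $z$ has a positive maximum at a point with $x\neq y$. On the torus, we lift $x,y$ to points of $\R^N$ realizing their distance, and obtain a maximum of the same expression with the Euclidean distance. Let $e=(x-y)/|x-y|$.

If $x\in\partial\Omega$, maximality and the Neumann condition give $e\cdot\nu(x)\leq0$. By convexity, $e\cdot\nu(x)=0$, $y\in\partial\Omega$ and $\nu(y)=\nu(x)$. The case $y\in\partial\Omega$ is symmetric. Hence, in all cases, $\nabla z=0$, so that $\nabla u(x)=\nabla u(y)=\omega'e$. Also, $D^2z\leq0$ in the directions $(e,-e)$ and $(\xi,\xi)$, since up to sign they lie in the closed inward tangent cone. Thus
\[
u_{ee}(x)-u_{ee}(y)\leq2\omega'',\qquad u_{\xi\xi}(x)-u_{\xi\xi}(y)\leq0.
\]
At both points the operator is $\varphi'(\omega')u_{ee}+(\varphi(\omega')/\omega')\sum_ju_{\xi_j\xi_j}$, where $(\xi_j)$ is an orthonormal basis of $e^\perp$. Subtracting, we find $\rho(y)-\rho(x)\leq-2\Lambda$, a contradiction.

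The claim gives $|\nabla u|\leq\omega'(0)=\varphi^{-1}(\Lambda\ell)$, so $u$ solves the original problem. For general $\rho$, approximate in $L^2$ by smooth data with zero mean and supremum norm less than $\Lambda$, and use the $C^{1,\beta}$ bound. Strict convexity of $\Phi$ gives minimality and uniqueness. Letting $\Lambda\downarrow\|\rho\|_\infty$ gives \eqref{eq-flux}. Compactness follows from the $C^{1,\beta}$ bound, and continuity from compactness and uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{th-ex}}

We follow the degree scheme of \cite[Section~3]{BFZ}, with a fixed point operator as in \cite{BM} and a different estimate for large solutions. For $\vartheta\in[0,1]$ and $\alpha\geq0$, consider the completely continuous operator on $C(\overline\Omega)$
\[
\mathcal T_{\vartheta,\alpha}u=\mean u+\mean F+\mathcal K\bigl(\vartheta(F-\mean F)\bigr),\qquad F=f(\cdot,u)+\alpha.
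\]
Its fixed points satisfy $\mean F=0$ and $-\cM u=\vartheta F$. If $\vartheta>0$, testing with $u^-$ gives $u\geq0$. Since $g(u)=O(u)$ at zero, the strong maximum principle and Hopf's lemma then show that $u\equiv0$ or $u>0$ on $\overline\Omega$.

\medskip\noindent\textbf{Small solutions.}
There is $c>0$, depending only on $a$ and $\Omega$, such that every positive solution of \eqref{eq-main} satisfies
\begin{equation}\label{eq-small}
\lambda\max_{[0,\|u\|_\infty]}|g'|\geq c.
\end{equation}
Indeed, call $\delta$ the left-hand side and let $M=\max g(u)$. By \eqref{eq-flux}, $|\nabla u|\leq|\Phi'(\nabla u)|\leq C\lambda M$, so $\osc g(u)\leq C\delta M$. If $\delta$ is small, then $g(u)\geq M/2$, and the test function $1/g(u)$ yields
\[
-\lambda\int_\Omega a=\int_\Omega\frac{g'(u)}{g(u)^2}\,\Phi'(\nabla u)\cdot\nabla u\leq C\lambda\delta.
\]
This proves \eqref{eq-small}.

Applying \eqref{eq-small} with $\vartheta\lambda$ in place of $\lambda$, and using $g'(0)=0$, we find $r>0$ such that $\mathcal T_{\vartheta,0}$ has no fixed point of norm $r$ for $\vartheta\in(0,1]$. The operator $\mathcal T_{0,0}$ takes values in the constants. There $\mathrm{Id}-\mathcal T_{0,0}$ is the map $s\mapsto-\mean{f(\cdot,s)}$, which has the sign of $s$. Hence $\mathrm{Id}-\mathcal T_{1,0}$ has degree $1$ on the ball of radius $r$.

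\medskip\noindent\textbf{Large solutions.}
Approximating the indicator function of $\{a>0\}$, choose $\psi\in C^1(\overline\Omega)$ with $\psi>0$ and $\int_\Omega a\psi>0$. Let $u\in K$ have so large a minimum that $\kappa(u)>\|\nabla\log\psi\|_\infty$ everywhere, and set
\begin{equation}\label{eq-w}
w=u+t\psi/g(u),\qquad t>0.
\end{equation}
Then $\nabla w=(1-s)\nabla u+s\xi$, where $s=t\psi g'(u)/g(u)^2$ and $\xi=\nabla\log\psi/\kappa(u)$. For small $t$ this is a convex combination of vectors in the unit ball. So $w\in K$, and $\Phi(\nabla w)\leq\Phi(\nabla u)+s|\xi|^2$. Therefore
\begin{equation}\label{eq-up}
\Psi(w)-\Psi(u)-\int_\Omega f(x,u)(w-u)\leq t\int_\Omega\Bigl(\frac{|\nabla\psi|^2}{\psi\,g'(u)}-\lambda a\psi\Bigr).
\end{equation}
If $u$ is a fixed point of $\mathcal T_{1,\alpha}$, the left-hand side is nonnegative by Lemma~\ref{lem-aux}. It follows that
\begin{equation}\label{eq-large}
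\lambda\min_{\overline\Omega}g'(u)\leq C,
\end{equation}
with $C$ independent of $\lambda$ and $\alpha$. Since $g'(s)\to+\infty$ and $\osc u\leq\ell$, the fixed points of $\mathcal T_{1,\alpha}$ are bounded uniformly in $\alpha$.

\medskip\noindent\textbf{Conclusion of the proof.}
For large $\alpha$, this bound is incompatible with $\mean F=0$. Hence the degree of $\mathrm{Id}-\mathcal T_{1,0}$ on large balls is $0$. By additivity there is a nontrivial fixed point, which is a positive solution. \qed

\section{Proof of the main result}\label{sec-4}

From now on $N\geq3$, and $(a_\#)$, $(g_0)$, $(g_\infty)$, $(g_{\rm R})$ hold. After setting up the variational problem, we estimate the energy of one peak and of $k$ peaks. These estimates lead to a semi-abstract linking result, from which Theorems~\ref{th-main} and~\ref{th-ground} follow.

\subsection{The variational setting}

\begin{lemma}\label{lem-growth}
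For large $u$ we have $\kappa G/g\geq1$. Moreover, $\kappa G/g\to1$ and $g'/g^2\to0$ as $u\to+\infty$.
\end{lemma}

\begin{proof}
Let $\kappa$ be positive and nondecreasing on $[u_0,+\infty)$. Then $G(u)\geq G(u_0)+(g(u)-g(u_0))/\kappa(u)$, which gives the first assertion. Given $\eta\in(0,1)$, choose $s>0$ such that $\kappa(u)\leq(1+\eta)\kappa(u-s)$ for large $u$. Then
\[
g(u-r)\leq g(u)e^{-r\kappa(u)/(1+\eta)},\qquad 0\leq r\leq s.
\]
Taking $r=s$ shows that $g'/g^2=\kappa/g\to0$. By l'H\^opital's rule, $G(u-s)\leq g(u-s)$ for large $u$. Integrating in $r$, we obtain $G(u)/g(u)\leq e^{-s\kappa(u)/2}+(1+\eta)/\kappa(u)$, and the remaining assertion follows.
\end{proof}

Give $K$ the metric of $W^{1,2}(\Omega)$. It is complete, and convergence in $K$ implies uniform convergence. We extend the energy to the continuous functional
\[
J_\lambda(u)=\Psi(u)-\lambda\int_\Omega aG(u)+\frac12\int_\Omega(u^-)^2,\qquad u\in K.
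\]
The use of a variational inequality on $K$ for this operator goes back to \cite{BaSi,BJM}.

\begin{lemma}\label{lem-def}
Let $0<c'<c''$, and suppose that no positive solution has energy in $[c',c'']$. Then there is a continuous homotopy $\zeta_t\colon\{J_\lambda\leq c''\}\to K$, $t\in[0,1]$, with $\zeta_0=\mathrm{Id}$, $J_\lambda\circ\zeta_t\leq J_\lambda$ and $J_\lambda\circ\zeta_1\leq c'$.
\end{lemma}

\begin{proof}
By the noncritical interval theorem \cite[Section~2]{CDM}, such a homotopy exists for every continuous functional on a complete metric space which satisfies the Palais--Smale condition and has no critical value in $[c',c'']$. Both notions refer to the weak slope $|dJ_\lambda|$. Using the deformation $v\mapsto v+t(w-v)$ near $u$ and the convexity of $\Psi$, we get
\begin{equation}\label{eq-slope}
\Psi(w)-\Psi(u)-\int_\Omega f(x,u)(w-u)\geq-|dJ_\lambda|(u)\,\|w-u\|_{W^{1,2}},\qquad u,w\in K.
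\end{equation}
If $|dJ_\lambda|(u)=0$, the choices $w=u\pm1$ give $\mean{f(\cdot,u)}=0$. By Lemma~\ref{lem-aux}, $u$ is a fixed point of $\mathcal T_{1,0}$. So $u$ is zero or a positive solution.

Let $(u_n)$ be a Palais--Smale sequence, and recall that $\osc u_n\leq\ell$. No subsequence tends to $-\infty$, since $J_\lambda(u_n)$ is bounded. If a subsequence tends to $+\infty$, take $w$ as in \eqref{eq-w}. By Lemma~\ref{lem-growth}, $\|w-u_n\|_{W^{1,2}}\leq Ct$, so \eqref{eq-up} contradicts \eqref{eq-slope}. Hence a subsequence converges to some $u\in K$, uniformly and weakly in $W^{1,2}$. Now \eqref{eq-slope} at $u_n$, with $w=u$, gives $\limsup\Psi(u_n)\leq\Psi(u)$. Since $\Phi-\frac12|\cdot|^2$ is convex, it follows that $\limsup\|\nabla u_n\|_2\leq\|\nabla u\|_2$. The convergence is therefore strong.
\end{proof}

\subsection{Rescaling}

Fix $k\geq1$. Limits are taken along an arbitrary sequence $\lambda\to0^+$, the index $\lambda$ is often omitted, and $C$ denotes constants independent of $\lambda$. With $R,\e$ as in \eqref{eq-scales}, set
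\[
L=N\log\kappa(R)\to+\infty,\qquad Q=NE,\qquad \Gamma(s)=\lambda G(R+\e s).
\]
Lemma~\ref{lem-growth} and $(g_{\rm R})$ give
\begin{equation}\label{eq-Gamma}
\e^N=L^Ne^{-L},\qquad\Gamma(0)=1,\qquad \Gamma'/\Gamma=(1+o(1))L\quad\text{uniformly on bounded sets}.
\end{equation}
We identify $u\in K$ with the $1$-Lipschitz function $v$ on $\Omega_\e=\Omega/\e$ given by $u(x)=R+\e v(x/\e)$. If $u\geq0$, then
\[
\e^{-N}J_\lambda(u)=\Psi(v)-\int_{\Omega_\e}a(\e y)\Gamma(v)\,dy.
\]
Define a background level $b$ and a truncation $\hat\Gamma$ by
\begin{equation}\label{eq-b}
\frac LQ\,\e^{-N}\Gamma(b)\int_\Omega a=-k,\qquad \hat\Gamma=\bigl(\Gamma-\Gamma(-\tfrac12)\bigr)^+.
\end{equation}
By \eqref{eq-Gamma}, $b\to-1$ and $0\leq\Gamma-\hat\Gamma\leq e^{-L/3}$ for small $\lambda$. The peaks of $v$ are recorded by the measure
\[
\mathfrak m_v(D)=\frac LQ\int_{D/\e}\hat\Gamma(v)\,dy,\qquad D\subseteq\overline\Omega.
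\]

\begin{lemma}\label{lem-cover}
If $\Psi(v)\leq C$, then $\osc v\leq C$, and the set $S=\{|v-\mean v|>L^{-2}\}$ is covered by at most $L^C$ unit balls. If $\Psi(v)\to0$, then $\osc v\to0$.
\end{lemma}

\begin{proof}
Let $2^*=2N/(N-2)$. The Sobolev--Poincar\'e inequality is scale invariant, so $\|v-\mean v\|_{2^*}^2\leq C\Psi(v)$. Since $v$ is $1$-Lipschitz, this bounds $\osc v$. Let $0<\tau\leq1$ and take a maximal $\tau$-separated subset of $\{|v-\mean v|>\tau\}$. The balls of radius $\tau/2$ around its points are disjoint, and $|v-\mean v|\geq\tau/2$ on them. Hence it has at most $C\tau^{-N-2^*}\Psi(v)^{2^*/2}$ points. The choice $\tau=L^{-2}$ gives the covering, and a fixed $\tau$ gives the last assertion.
\end{proof}

Let $\cV$ be the class of nonnegative $1$-Lipschitz functions on $\R^N$ with compact support. Suppose that $\Psi(v)\leq C$, that $\e y_0$ lies in a fixed compact subset of $\Omega$, and that $v(y_0)>\mean v+L^{-2}$. The component $S_0$ of $\{v>\mean v+L^{-2}\}$ containing $y_0$ has diameter at most $2L^C=o(1/\e)$. Hence
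\[
V=(v-\mean v-L^{-2})\mathbf 1_{S_0}
\]
can be regarded as an element of $\cV$. We call it the \emph{cap} of $v$ at $y_0$. The function $v-V$ is $1$-Lipschitz, and $\Psi(v)=\Psi(V)+\Psi(v-V)$.

\subsection{The energy of one peak}

For $t>0$ let $V^{[t]}(y)=tV(y/t)$, so that $\Psi(V^{[t]})=t^N\Psi(V)$.

\begin{lemma}\label{lem-BI}
If $V\in\cV$ and $t=V(0)>0$, then $\Psi(V)\geq t^NE+\frac12\|\nabla V-\nabla U^{[t]}\|_2^2$. In particular, $\Psi(V)\geq E(\max V)^N$ for all $V\in\cV$.
\end{lemma}

\begin{proof}
By scaling, we may take $t=1$. We have
\[
\Phi(\nabla V)\geq\Phi(\nabla U)+\Phi'(\nabla U)\cdot\nabla(V-U)+\tfrac12|\nabla(V-U)|^2.
\]
Here $\Phi'(\nabla U)=-qy/|y|^N$, and $V-U$ vanishes at the origin and at infinity. So, in polar coordinates, the middle term integrates to zero on each ray.
\end{proof}

For $V\in\cV$ and small $|s|$, define
\[
m(V,s)=\frac LQ\int_{\R^N}\hat\Gamma(b+s+V),\qquad \cE=\inf\{\Psi(V)\colon V\in\cV,\ m(V,0)\geq1\}.
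\]
We shall work with errors $o(1/L)$. No expansion of $\cE$ to that order is needed, because the same number appears in the upper and in the lower estimates.

\begin{lemma}\label{lem-one}
We have $\cE\to E$. Moreover, the following hold.
\begin{enumerate}
\item If $V\in\cV$, $\Psi(V)\to E$, $s\to0$ and $m(V,s)\to\mu\in(0,+\infty)$, then
\[
\frac LQ\bigl(\Psi(V)-\cE\bigr)\geq\log\mu-Ls-o(1+L|s|).
\]
\item There is $V_*\in\cV$, supported in $\{|y|\leq L^C\}$, such that, uniformly for bounded $\theta$,
\[
\frac LQ\bigl(\Psi(V_*^{[1+\theta/L]})-\cE\bigr)\leq\theta+o(1),\qquad m(V_*^{[1+\theta/L]},0)=e^\theta+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Sobolev's inequality,
\begin{equation}\label{eq-level}
|\{V>\tau\}|\leq C\tau^{-2^*}\Psi(V)^{2^*/2}.
\end{equation}
The integrand of $m(V,0)$ vanishes outside $\{V>1/3\}$. Hence $\Psi(V)\leq C$ and $m(V,0)\geq1$ force $\max V\geq1-o(1)$, and Lemma~\ref{lem-BI} gives $\liminf\cE\geq E$. Conversely, for fixed $t>1$, the function $V=(U^{[t]}-(t-1)/2)^+$ has $\Psi(V)\leq t^NE$ and $\max V>1$, so $m(V,0)\to+\infty$. Thus $\cE\to E$.

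Under the assumptions of (1), we claim that, for $t\to1$ and $s'\to0$,
\begin{equation}\label{eq-scaling}
m(V^{[t]},s')=o(1)+(\mu+o(1))\exp\bigl\{L(t-1+s'-s)+o(L|t-1|+L|s'-s|)\bigr\}.
\end{equation}
Indeed, $m(V^{[t]},s')=(L/Q)t^N\int\hat\Gamma(b+s'+tV)$. Put
\[
\eta=L^{-1/2}+|b+1|+|s|+|s'|+|t-1|\to0.
\]
On $\{V<1-\eta\}$, both $\hat\Gamma(b+s+V)$ and $\hat\Gamma(b+s'+tV)$ are at most $e^{-\sqrt L/2}$, and they vanish outside $\{V>1/3\}$. By \eqref{eq-level}, this region contributes $o(1)$ to both masses. On $\{V\geq1-\eta\}$ we have $V\to1$ uniformly, by Lemma~\ref{lem-BI}. There $\hat\Gamma=(1+o(1))\Gamma$ at both arguments, and \eqref{eq-Gamma} gives \eqref{eq-scaling}.

To prove (1), fix $\delta>0$ and take $s'=0$ and
\[
t=1+s-L^{-1}\log\mu+\delta(|s|+L^{-1}).
\]
By \eqref{eq-scaling}, $m(V^{[t]},0)\geq1$ for small $\lambda$. Hence $\Psi(V)\geq t^{-N}\cE\geq\cE-N\cE(t-1)$. Since $N\cE\to Q$ and $\delta$ is arbitrary, (1) follows.

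To prove (2), take $V\in\cV$ with $m(V,0)\geq1$ and $\Psi(V)\leq\cE+L^{-2}$. Since $\Phi$ is a series in $|\xi|^2$ with positive coefficients, Schwarz symmetrization allows us to take $V$ radial and nonincreasing. Replacing $V$ by $V^{[t]}$ with a suitable $t\leq1$, we may assume $m(V,0)=1$. Let $V_*=(V-L^{-2})^+$. Its support is controlled by \eqref{eq-level}. Also, $\Psi(V_*)\leq\cE+L^{-2}$, and $\Psi(V_*)\to E$ by Lemma~\ref{lem-BI}. By \eqref{eq-scaling}, $m(V_*,0)=m(V,-L^{-2})\to1$. Now apply \eqref{eq-scaling} to $V_*$, and use $\Psi(V_*^{[t]})=t^N\Psi(V_*)$.
\end{proof}

\subsection{A lower bound for $k$ peaks}

We normalize the energy by setting
\[
\cI(v)=\frac LQ\bigl(\e^{-N}J_\lambda(u)-k\cE\bigr).
\]

\begin{lemma}\label{lem-lower}
Let $D_1,\dots,D_k\Subset\Omega$ be open sets with disjoint closures, and let $\overline a\in C(\overline\Omega)$ be positive, with $\overline a\geq a$. Suppose that $\Psi(v)$, $\cI(v)$ and $\mathfrak m_v(\overline\Omega)$ are bounded above, and that each $\mathfrak m_v(D_i)$ is bounded away from zero. Then $\Psi(v)\to kE$. Along a subsequence, there are $x_i\in\overline{D_i}$ and $\mu_i>0$ such that $\mathfrak m_v\rightharpoonup\sum_i\mu_i\delta_{x_i}$, the support of $\mathfrak m_v$ shrinks to $\{x_1,\dots,x_k\}$, and
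\[
\liminf\cI(v)\geq\sum_{i=1}^k\bigl(1+\log\mu_i-\overline a(x_i)\mu_i\bigr).
\]
\end{lemma}

\begin{proof}
Since $\mathfrak m_v$ is nonzero and bounded and $v$ is $1$-Lipschitz, $-\frac12\leq\max v\leq2$. By Lemma~\ref{lem-cover}, $v$ is uniformly bounded. Write $\mean v+L^{-2}=b+s$. Outside the set $S$ of that lemma, $\Gamma(v)=(1+o(1))\Gamma(b+s)$. On $S$, which has measure at most $L^C$, we use $0\leq\Gamma-\hat\Gamma\leq e^{-L/3}$. In view of \eqref{eq-b}, we obtain
\begin{equation}\label{eq-lower}
\cI(v)\geq\frac LQ\bigl(\Psi(v)-k\cE\bigr)+(k+o(1))\frac{\Gamma(b+s)}{\Gamma(b)}-\int\overline a\,d\mathfrak m_v-o(1).
\end{equation}
Consequently $\Psi(v)\leq kE+o(1)$ and $\Gamma(b+s)\leq CL\,\Gamma(b)$. The second inequality gives $s\leq o(1)$, so $\{v>-\frac12\}\subseteq S$.

Since $|S|\leq L^C$, the lower bound on $\mathfrak m_v(D_i)$ provides $y_i\in D_i/\e$ with $v(y_i)\geq-o(1)$. Let $V_i$ be the cap of $v$ at $y_i$. These caps have disjoint supports, and $V_i(y_i)\geq1-s-o(1)$. With $v_0=v-\sum_iV_i$, Lemma~\ref{lem-BI} yields
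\[
kE+o(1)\geq\Psi(v)=\Psi(v_0)+\sum_i\Psi(V_i),\qquad \Psi(V_i)\geq E(1-s-o(1))^N.
\]
Hence $s\to0$, $\Psi(V_i)\to E$ and $\Psi(v_0)\to0$.

By Lemma~\ref{lem-cover}, $v_0=b+s+o(1)$ uniformly. So $\hat\Gamma(v)$ vanishes outside the supports of the caps, and the $i$-th cap carries the mass $m(V_i,s)$. Pass to a subsequence along which $\e y_i\to x_i$ and $m(V_i,s)\to\mu_i>0$. This proves the assertions about $\mathfrak m_v$.

Finally, \eqref{eq-lower} and Lemma~\ref{lem-one}(1) give
\[
\cI(v)\geq\sum_i\bigl(\log\mu_i-\overline a(x_i)\mu_i\bigr)+k\Bigl[(1+o(1))e^{(1+o(1))Ls}-Ls-o(1+L|s|)\Bigr].
\]
The bracket tends to $+\infty$ if $L|s|\to\infty$. If $Ls$ is bounded, its lower limit is at least $1$, because $e^z-z\geq1$.
\end{proof}

\subsection{A semi-abstract result}

Consider the following data:
\begin{itemize}
\item a compact smooth manifold $\Sigma$ of dimension $d\geq0$, possibly with boundary, and a continuous map $h\colon\Sigma\to\Omega$;
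\item open sets $D_1,\dots,D_k\Subset\Omega$ with disjoint closures, and continuous maps $\pi_i\colon\overline{D_i}\to\R^d$, with zero sets $Z_i$;
\item functions $\underline a,\overline a\in C(\overline\Omega)$ with $\underline a\leq a\leq\overline a$ a.e., $\overline a>0$ on $\overline\Omega$, and $\underline a>0$ on $h(\Sigma)$.
\end{itemize}
Define
\[
A=\inf\Bigl\{\prod_{i=1}^k\underline a(h(\sigma_i))\colon\sigma_i\in\Sigma\text{ distinct}\Bigr\},\qquad B=\max\Bigl\{\prod_{i=1}^k\overline a(x_i)\colon x_i\in Z_i\Bigr\}.
\]
Let $A_\partial$ be the same infimum over the tuples with some $\sigma_i\in\partial\Sigma$, or $+\infty$ if there are none. Let $B_\partial$ be the same maximum over the tuples with some $x_i\in\partial D_i$, or $0$ if there are none.

We use the degree modulo two at $0$. It is defined for every continuous map from an $n$-manifold without boundary to $\R^n$ whose zero set is compact. For $n=0$ it is the parity of the number of points.

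\begin{proposition}\label{prop-link}
Assume that:
\begin{itemize}
\item[$(H_1)$] for each $i$, the set $h^{-1}(Z_i)$ is contained in $h^{-1}(D_i)\setminus\partial\Sigma$, and $\pi_i\circ h$ has odd degree on the latter set;
\item[$(H_2)$] $B_\partial<A$ and $B<A_\partial$.
\end{itemize}
Then, for every $\delta>0$ and all small $\lambda$, there is a positive solution of \eqref{eq-main} with
\[
-\log B-\delta\leq\cI\leq-\log A+\delta.
\]
In particular, its energy is $(kE+o(1))\e^N$.
\end{proposition}

\begin{proof}
By $(H_1)$, $h(\Sigma)$ meets every $Z_i$, so $A\leq B$. Put $c_1=-\log B-\delta$ and $c_2=-\log A+\delta$. By $(H_2)$, we may decrease $\delta$ so that
\[
-\log A_\partial<c_1<c_2<-\log B_\partial.
\]

\medskip\noindent\textbf{Step 1: a family of functions with $k$ peaks.}
Fix a large $T$, independent of $\lambda$, with $e^{-T}<\overline a<e^T$. Let $P$ be the quotient of $(\Sigma\times[-T,T])^k$ by the permutations of the factors. Let $P^\circ\subseteq P$ consist of the tuples $(\sigma_i,\theta_i)_i$ in which the $\sigma_i$ are distinct interior points and all $|\theta_i|<T$. Then $P$ is compact, and $P^\circ$ is an open subset which is a manifold of dimension $k(d+1)$. With $V_*$ from Lemma~\ref{lem-one}, define the continuous map $\gamma\colon P\to K$ by
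\[
\gamma\bigl((\sigma_i,\theta_i)_i\bigr)=b+\max_iw_i,\qquad w_i(y)=V_*^{[1+\theta_i/L]}\bigl(y-h(\sigma_i)/\e\bigr).
\]
Every $v\in\gamma(P)$ equals $b$ outside a set of measure at most $L^C$. So, uniformly on $P$,
\[
\cI(v)=\frac LQ\bigl(\Psi(v)-k\cE\bigr)+k-\int a\,d\mathfrak m_v+o(1).
\]
Moreover, $\mathfrak m_v(\overline\Omega)\leq C$ and $\Psi(v)\leq\sum_i\Psi(w_i)\leq k\cE+C/L$.

Suppose that two of the sets $\{w_i>1/3\}$ meet. The identity
\[
\Psi(\max\{w_i,w_j\})=\Psi(w_i)+\Psi(w_j)-\Psi(\min\{w_i,w_j\})
\]
and Lemma~\ref{lem-BI} improve the bound on $\Psi(v)$ by $3^{-N}E$. Hence $\cI(v)\to-\infty$ uniformly in this case, which includes all tuples with two equal $\sigma_i$. If instead these sets are disjoint, then $\hat\Gamma(v)=\sum_i\hat\Gamma(b+w_i)$, and Lemma~\ref{lem-one}(2) gives
\[
\cI(v)\leq\sum_i\bigl(1+\theta_i-\underline a(h(\sigma_i))e^{\theta_i}\bigr)+o(1).
\]
For $\alpha>0$, the function $1+\theta-\alpha e^\theta$ has maximum $-\log\alpha$ and tends to $-\infty$ as $|\theta|\to\infty$. Therefore, if $T$ is large enough and $\lambda$ is small,
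\begin{equation}\label{eq-upper}
\cI\circ\gamma\leq c_2\ \text{ on }P,\qquad\cI\circ\gamma\leq c_1\ \text{ on }P\setminus P^\circ.
\end{equation}

\medskip\noindent\textbf{Step 2: the linked set.}
Define the continuous map $\Pi=(\Pi_1,\dots,\Pi_k)\colon K\to\R^{k(d+1)}$ and the open set $\cO\subseteq K$ by
\begin{gather*}
\Pi_i(v)=\Bigl(\int_{D_i}\pi_i\,d\mathfrak m_v,\ \int_{D_i}\overline a\,d\mathfrak m_v-1\Bigr),\\
\cO=\Bigl\{v\colon\Psi(v)<kE+1,\ \ \mathfrak m_v\bigl(\overline\Omega\setminus\textstyle\bigcup_iD_i\bigr)<1/L\Bigr\}.
\end{gather*}
We claim that, for small $\lambda$,
\begin{equation}\label{eq-claim}
v\in\overline\cO,\quad\Pi(v)=0,\quad\cI(v)\leq c_2\qquad\Longrightarrow\qquad v\in\cO,\quad\cI(v)>c_1.
\end{equation}
Consider any sequence of functions satisfying the left-hand side, with $\lambda\to0^+$. Lemma~\ref{lem-lower} applies, and we pass to the subsequence it provides. The mass outside $\bigcup_iD_i$ tends to zero, so the restriction of $\mathfrak m_v$ to $D_i$ converges to $\mu_i\delta_{x_i}$. Then $\Pi(v)=0$ gives $x_i\in Z_i$ and $\overline a(x_i)\mu_i=1$. Hence
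\[
c_2\geq\liminf\cI(v)\geq-\log\prod_i\overline a(x_i)\geq-\log B>c_1.
\]
Since $c_2<-\log B_\partial$, no $x_i$ lies on $\partial D_i$. So $\mathfrak m_v$ is eventually supported in $\bigcup_iD_i$. As $\Psi(v)\to kE$, eventually $v\in\cO$. This proves \eqref{eq-claim}.

\medskip\noindent\textbf{Step 3: computation of the degree.}
We show that $\Pi\circ\gamma$ has odd degree on $P^\circ\cap\gamma^{-1}(\cO)$. Choose open sets $\Sigma_i$ with
\[
h^{-1}(Z_i)\subseteq\Sigma_i\Subset h^{-1}(D_i)\setminus\partial\Sigma.
\]
Their closures are disjoint, so $P'=\prod_i(\Sigma_i\times(-T,T))$ is an open subset of $P^\circ$. For small $\lambda$ we have $\gamma(\overline{P'})\subseteq\cO$.

For small $\lambda$, all zeros of $\Pi\circ\gamma$ in $P^\circ\cap\gamma^{-1}(\cO)$ lie in $P'$. Indeed, along a subsequence of any sequence of such zeros, Step~2 shows that $\mathfrak m_v$ concentrates at $k$ distinct points $x_i\in Z_i$. On the other hand, $\mathfrak m_v$ is supported within distance $o(1)$ of the $k$ points $h(\sigma_j)$. After relabelling, $h(\sigma_i)\to x_i$, so eventually $\sigma_i\in\Sigma_i$.

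By Lemma~\ref{lem-one}(2), $\Pi_i\circ\gamma$ converges uniformly on $\overline{P'}$ to
\[
\bigl(e^{\theta_i}\pi_i(h(\sigma_i)),\ \overline a(h(\sigma_i))e^{\theta_i}-1\bigr).
\]
The linear homotopy from this limit map to $(\pi_i(h(\sigma_i)),\theta_i)_i$ has no zeros on $\partial P'$. By excision, the product formula and $(H_1)$, the degree is odd.

\medskip\noindent\textbf{Step 4: conclusion.}
Fix a small $\lambda$, and suppose that no positive solution has $\cI\in[c_1,c_2]$. These levels of $\cI$ correspond to positive levels of $J_\lambda$. Let $\zeta_t$ be given by Lemma~\ref{lem-def}, and put $\gamma_t=\zeta_t\circ\gamma$. By \eqref{eq-upper} and \eqref{eq-claim}, the set
\[
\{(t,z)\in[0,1]\times P\colon\gamma_t(z)\in\cO,\ \Pi(\gamma_t(z))=0\}
\]
is compact and contained in $[0,1)\times P^\circ$. By homotopy invariance with varying domains, the degree of $\Pi\circ\gamma_t$ on $P^\circ\cap\gamma_t^{-1}(\cO)$ does not depend on $t$. It is odd for $t=0$, whereas for $t=1$ there are no zeros. This is a contradiction.
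\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

It suffices to provide, for each $k$, data satisfying $(H_1)$ and $(H_2)$.

\medskip\noindent\textbf{Verification under $(a_{\rm C})$.}
Let $\alpha=a(x_0)$, and let $d\geq1$ be the number of positive eigenvalues of $D^2a(x_0)$. Choose coordinates $(\xi,\xi')\in\R^d\times\R^{N-d}$ centered at $x_0$, and $c,r>0$, such that $a$ is continuous and positive near the set $\{|\xi|\leq r,\ |\xi'|\leq r\}$ and satisfies on it
\[
a(\xi,0)\geq\alpha+c|\xi|^2,\qquad a(0,\xi')\leq\alpha-c|\xi'|^2.
\]
Using a cut-off function, take $\underline a=\overline a=a$ on this set. Let $\Sigma=\{|\xi|\leq r\}$ and $h(\xi)=(\xi,0)$. For $0<\eta<r$, choose open balls $C_1,\dots,C_k\subseteq\{|\xi|<\eta\}$ with disjoint closures and centers $\xi_i$. Set
\[
D_i=C_i\times\{|\xi'|<r\},\qquad\pi_i(\xi,\xi')=\xi-\xi_i.
\]
Then $(H_1)$ holds. We have $A\geq\alpha^k$ and $A_\partial\geq\alpha^{k-1}(\alpha+cr^2)$. As $\eta\to0$, we have $B\to\alpha^k$ and $\limsup B_\partial<\alpha^k$; if $d=N$, then $B_\partial=0$. So $(H_2)$ holds for small $\eta$.

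\medskip\noindent\textbf{Verification under $(a_{\rm T})$.}
Let $X\Subset\Omega\cap\mathcal N$ be the compact manifold obtained by adding a thin collar to $\overline{\Omega^+}$. The inclusion $\Omega^+\subseteq X$ is a homotopy equivalence, and $a\leq0$ near $\partial X$. Let $d\geq1$ be the largest integer with $H_d(X;\Z_2)\neq0$.

We first find a map $\pi\colon X\to S^d$ which is nonzero on $H_d(\,\cdot\,;\Z_2)$. Let $\Z_{(2)}$ be the ring of rationals with odd denominator, and let $Y$ be the mapping telescope of self-maps of $S^d$ of degrees $3,5,7,\dots$. This is the localization of $S^d$ at $2$ \cite{Su}. It is a simple, $(d-1)$-connected space, its $d$-th homotopy group is $\Z_{(2)}$, and all its homotopy groups are $\Z_{(2)}$-modules. By the maximality of $d$ and the universal coefficient theorem, $H^j(X;M)=0$ for every $j>d$ and every $\Z_{(2)}$-module $M$. Hence a nonzero class in $H^d(X;\Z_2)$ lifts to $H^d(X;\Z_{(2)})$. For the same reason, all obstructions to inducing the lift by a map $X\to Y$ vanish. By compactness, this map takes values in a finite part of the telescope, which is homotopy equivalent to $S^d$. This gives $\pi$.

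By Thom's theorem \cite{Th}, every class in $H_d(\Omega^+;\Z_2)$ is the image of the fundamental class of a closed smooth $d$-manifold. So there are such a manifold $\Sigma$ and a map $h\colon\Sigma\to\Omega^+$ for which $\pi\circ h$ has odd degree.

Choose small open balls $C_1,\dots,C_k\subseteq S^d$ with disjoint closures. Put $D_i=\operatorname{int}X\cap\pi^{-1}(C_i)$, and let $\pi_i$ be $\pi$ followed by a chart sending the center of $C_i$ to $0$. Then $(H_1)$ holds, and $Z_i\cap\partial D_i\subseteq\partial X$.

Fix a continuous minorant $\underline a$ of $a$ which is positive on $h(\Sigma)$. For small $\eta>0$, choose a continuous positive majorant $\overline a\leq\|a\|_\infty$ equal to $\eta$ on $\partial X$. Then $A>0$, $A_\partial=+\infty$ and $B_\partial\leq\eta\|a\|_\infty^{k-1}$. So $(H_2)$ holds for small $\eta$.

\medskip\noindent\textbf{Conclusion of the proof.}
Proposition~\ref{prop-link} provides $u_{k,\lambda}$. For any $n$, the solutions $u_{1,\lambda},\dots,u_{n,\lambda}$ have different energies when $\lambda$ is small. \qed

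\subsection{Proof of Theorem~\ref{th-ground}}

By Theorem~\ref{th-ex}, \eqref{eq-small}, \eqref{eq-large} and Lemma~\ref{lem-aux}, the positive solutions form a nonempty compact subset of $C^1(\overline\Omega)$. So the least energy is attained, say at $u=u_\lambda$.

Apply Proposition~\ref{prop-link} with $k=1$ and $d=0$. Let $\Sigma$ be a point, mapped to the center of a ball where $a$ has positive essential infimum. Take $\operatorname{supp}a^+\subseteq D_1\Subset\Omega$ and $\overline a$ small on $\partial D_1$; on the torus, take $D_1=\Omega$. We obtain $J_\lambda(u)\leq(E+o(1))\e^N$.

By \eqref{eq-small}, $\min u\to+\infty$. Testing the equation with $G(u)/g(u)$ and using Lemma~\ref{lem-growth}, we find
\[
\lambda\int_\Omega aG(u)=\int_\Omega\Bigl(1-\frac{\kappa(u)G(u)}{g(u)}\Bigr)\Phi'(\nabla u)\cdot\nabla u\leq0.
\]
Hence the rescaled function $v$ satisfies
\begin{equation}\label{eq-gs}
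\Psi(v)\leq\e^{-N}J_\lambda(u)\leq E+o(1),
\end{equation}
and Lemma~\ref{lem-cover} applies.

For $r\geq R$ we have $\lambda g'(r)\geq\lambda\kappa(R)G(R)=\kappa(R)\to+\infty$. So \eqref{eq-large} gives $\min u<R$, and thus $u\leq R+C\e$. By $(g_{\rm R})$, $0<\e\kappa(u)\leq(1+o(1))L$. In particular, $g(u)/g(\mean u)\to1$ uniformly outside $\e S$. Let $\beta$ be the maximum of $(v-\mean v)^+$ on $(\operatorname{supp}a^+)/\e$, attained at $y_0$. By \eqref{eq-Gamma},
\[
0=\int_\Omega a\,\frac{g(u)}{g(\mean u)}\leq\int_\Omega a+o(1)+L^Ce^{-L}e^{(1+o(1))L\beta}.
\]
Since $\int_\Omega a<0$, we conclude that $\beta\geq1-o(1)$.

Let $V$ be the cap of $v$ at $y_0$. Lemma~\ref{lem-BI} and \eqref{eq-gs} imply that $\e^{-N}J_\lambda(u)\to E$ and
\[
t:=V(y_0)\to1,\qquad\|\nabla V(y_0+\cdot)-\nabla U^{[t]}\|_2\to0,\qquad\Psi(v-V)\to0.
\]
By Sobolev's inequality and the Lipschitz bound, $V(y_0+\cdot)\to U$ uniformly. By Lemma~\ref{lem-cover}, $v-V=\mean v+o(1)$ uniformly. This is the required expansion, with $x_\lambda=\e y_0$. Since $\|\nabla U\|_\infty=1$, it also gives $\|\nabla u\|_\infty\to1$. \qed

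\begin{remark}
Proposition~\ref{prop-link} also applies to maxima of the weight. Let $a\in C(\overline\Omega)$ have strict local maxima $z_1,\dots,z_n\in\Omega$ with $a(z_j)>0$. For a nonempty set $\mathcal J\subseteq\{1,\dots,n\}$, take $k=|\mathcal J|$, $d=0$, $\Sigma=\{z_j\colon j\in\mathcal J\}$, and small balls around these points on which $\underline a=\overline a=a$. We get a solution with $\cI\to-\sum_{j\in\mathcal J}\log a(z_j)$. If these sums differ for different sets of the same cardinality, there are at least $2^n-1$ positive solutions for small $\lambda$. In the semilinear theory, this count is obtained by making the negative part of the weight large \cite{FZ}. Here it is enough that $\int_\Omega a<0$.
\hfill$\lhd$
\end{remark}

\end{document}
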